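\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\step}[1]{\vspace{6pt}\noindent\underline{#1}:}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
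\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Rigged configurations and sheaves on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize rigged configurations as the irreducible components of the stack of pure sheaves on a nodal curve in a surface. The crystal operators become Hecke modifications, the $\ast$-involution becomes Grothendieck duality, and the ultradiscrete tau function becomes the dimension of a cohomology group.
\end{abstract}

\maketitle

\section{Introduction}

Rigged configurations were introduced by Kerov, Kirillov, and Reshetikhin~\cite{KKR86} as labels for solutions of the Bethe equations. Each consists of a partition for every node of a Dynkin diagram, with an integer attached to every row. Despite this elementary definition, they carry a good deal of structure.
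\begin{enumerate}
\item Counting them by a quadratic statistic, the cocharge, produces the fermionic formulas of~\cite{HKOTY99}.
\item They linearize box-ball systems~\cite{KOSTY06}. Kuniba, Sakamoto, and Yamada~\cite{KSY07} solved these systems by a maximum over subconfigurations, called the ultradiscrete tau function.
\item Schilling~\cite{S06} gave them crystal operators. Salisbury and Scrimshaw~\cite{SS15,SS17,SS18} used these to model $B(\infty)$ and proved that the $\ast$-involution exchanges riggings with coriggings.
\end{enumerate}
Fermionic sums are known to compute Betti numbers of quiver varieties~\cite{Moz06}, but this attaches no object to an individual rigged configuration. In~\cite{SS18}, Salisbury and Scrimshaw suggested that rigged configurations have a geometric meaning. They expected a natural explicit bijection with MV polytopes, and they expected its extension beyond finite type to give the KLR polytopes of Tingley and Webster~\cite{TW}.

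In this paper, we supply such a meaning. Let $C = \bigcup_a C_a$ be a nodal curve in a smooth surface whose canonical bundle has degree zero on each $C_a$. Every symmetric generalized Cartan matrix has the form $(-C_a \cdot C_c)$ for such a curve with rational components. Filtering a pure sheaf supported on $C$ by order of vanishing along $C_a$ gives a sequence of vector bundles on $C_a$. We take their ranks as row lengths and their degrees as riggings. Our main theorem is that this rule, applied at generic points, is a bijection from the irreducible components of the stack of pure sheaves onto the set of \emph{all} rigged configurations (see Theorem~\ref{thm:components}).

Each of the structures above then has a direct interpretation. The cocharge is the Euler characteristic, so fermionic formulas count irreducible components (Corollary~\ref{cor:fermionic}). The tau function is the dimension of the cohomology of a generic sheaf (Theorem~\ref{thm:tau}). The operators $e_a$ and $f_a$ are generic Hecke modifications by $\OO_{C_a}(-1)$ (Theorem~\ref{thm:crystal}), and the exchange of riggings with coriggings is Grothendieck duality (Corollary~\ref{cor:duality}). The crystal $B(\infty)$ consists of the components whose sheaves are iterated extensions of the $\OO_{C_a}(-1)$. For these, the subsheaves of Euler characteristic zero span the KLR polytope, in every symmetric type (Theorem~\ref{thm:KLR}). Combining this with the tau function gives a closed formula for the MV polytope of a rigged configuration in type $A$ (Corollary~\ref{cor:closed}).

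The proof has two parts. We first stratify the stack by removing one row at a time, and we find in each stratum an explicit sheaf on which the numerical invariants take their generic values. We then compute generic cohomology by regluing a sheaf at a point, using the first-order argument familiar from Brill--Noether theory. The rule for selecting a row in the definition of $e_a$ is a special case of that computation.

Several ingredients have precedents. For a smooth curve in its cotangent bundle, the stack is the global nilpotent cone. Its components were classified by Bozec~\cite{Bozec} using the strata of Mozgovoy and Schiffmann~\cite{MS}, and Lemma~\ref{lemma:strata} adapts their method. Chen~\cite{Chen} proves irreducibility of related strata over an integral nodal curve, and the stack for a general curve in a surface is studied in~\cite{DPSSV}. Our Hecke modifications follow Lusztig~\cite{L91} and Kashiwara and Saito~\cite{KS97}, and Pouchin~\cite{Pouchin} used such operators for Higgs bundles. In types $ADE$, the McKay correspondence~\cite{KV00} relates sheaves on $C$ to preprojective algebras. For reduced curves, Theorem~\ref{thm:tau} is close to Beauville's criterion for the existence of a theta divisor~\cite{Beauville}. Section~\ref{sec:polytopes} uses Lusztig's flag-counting functions~\cite{L91} and the factorizations of~\cite{BKT,TW}. To our knowledge, none of this geometry has previously been connected with rigged configurations.

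There are two limitations. We treat only symmetric Cartan matrices. Also, outside type $A$ we obtain the whole polytope from the generic sheaf, but we obtain a closed formula for it only in certain directions, such as the minuscule ones.

Sections~\ref{sec:sheaves} and~\ref{sec:RC} collect what we need about sheaves and rigged configurations. Section~\ref{sec:components} proves the main theorem, and Section~\ref{sec:tau} computes generic cohomology. Section~\ref{sec:crystal} identifies the crystal operators, and Section~\ref{sec:polytopes} treats polytopes.

\section{Sheaves on nodal curves}
\label{sec:sheaves}

Let $X$ be a smooth formal surface over $\CC$, that is, a noetherian formal scheme locally isomorphic to the completion of a smooth surface along a curve. We assume that its reduced subscheme is a projective curve $C = \bigcup_{a \in I} C_a$ whose components are smooth and meet transversally, with no three through a point. We also assume that $\omega_X$ has degree $0$ on each $C_a$. Set
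\[
A_{ac} = -C_a \cdot C_c,
\]
so that $A_{aa} = 2 - 2g_a$, where $g_a$ is the genus of $C_a$. We identify the simple root $\alpha_a$ with the divisor $C_a$ and write $(\beta,\gamma) = -\beta \cdot \gamma$. Let $\cI_D$ be the ideal of a divisor $D$, and put $\cI_a = \cI_{C_a}$. Curves transverse to the $C_a$ provide line bundles on $X$ with any prescribed degrees on the $C_a$.

\begin{ex}
\label{ex:plumbing}
Every symmetric generalized Cartan matrix occurs. For each $a$, let $X_a$ be the completion of $T^*\PP^1$ along its zero section $C_a$. Mark one point of $C_a$ for each edge of the Dynkin graph at $a$, and let $X_a^\circ$ be the complement of the marked points. For an edge joining $a$ to $c$, choose affine coordinates $x$ on $C_a$ and $y$ on $C_c$ centered at the corresponding points. Complete $\operatorname{Spec}\CC[x,y]$ along $xy = 0$, and delete the other marked points from the two axes. Glue the result to $X_a^\circ$ along $x \neq 0$ by $(x,y) \mapsto y\,dx$, and to $X_c^\circ$ along $y \neq 0$ by $(x,y) \mapsto x\,dy$.
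\end{ex}

A \defn{sheaf} will be a coherent $\OO_X$-module killed by a power of $\cI_C$. It is \defn{pure} if it has no nonzero subsheaf of finite length. Let $\eta_a$ be the generic point of $C_a$, and let $R_a = \OO_{X,\eta_a}$, which is a discrete valuation ring. Write $F_\eta = \bigoplus_a F_{\eta_a}$. The \defn{class} of $F$ is $[F] = \sum_a \operatorname{length}(F_{\eta_a})\, C_a$. A subsheaf of a pure sheaf $F$ is \defn{saturated} if the quotient is pure. Saturated subsheaves correspond bijectively to submodules of $F_\eta$.

We use the following standard facts (see~\cite{HL10}, and~\cite{AJL} for duality on formal schemes).
\begin{itemize}
\item[(S1)] A pure sheaf of class $D$ is a module over the projective curve $D$. Pure sheaves form an algebraic stack $\MM$, locally of finite type, to which we give the reduced structure.
\item[(S2)] We have $\chi(\OO_D) = -D^2/2$, $\chi(F,G) = -[F]\cdot[G]$, and $\Ext^i(F,G)^* \iso \Ext^{2-i}(G, F \otimes \omega_X)$.
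\item[(S3)] Locally, and also in flat families, a pure sheaf is the cokernel of an injective square matrix. The functor $F^\vee = \mathcal{E}xt^1(F,\omega_X)$ is an exact duality on pure sheaves, and $\chi(F^\vee) = -\chi(F)$.
\item[(S4)] Let $U$ be an irreducible family of pairs $(F',E)$. Locally on $U$, the complex $R\Hom(E,F')$ is represented by vector bundles $K^0 \to K^1 \to K^2$, and the stack of extensions $0 \to F' \to F \to E \to 0$ is $[\ker(K^1 \to K^2)/K^0]$. Hence each of its components has dimension at least $\dim U + [E]\cdot[F']$. If $\Ext^2(E,F') = 0$ on $U$, then it is irreducible of exactly this dimension.
\end{itemize}
A statement about a \defn{generic} point of an irreducible stack is one that holds on a dense open subset.

\section{Rigged configurations}
\label{sec:RC}

A \defn{rigged configuration} $b$ is a finite collection of \defn{rows}. A row $r$ has a \defn{color} $a_r \in I$, a \defn{length} $\ell_r \in \ZZ_{>0}$, and a \defn{rigging} $x_r \in \ZZ$. No condition is placed on the riggings. The lengths of color $a$ form a partition $\nu^{(a)}$, and $\nu = (\nu^{(a)})_{a \in I}$ is the \defn{shape} of $b$. We always list the rows of one color by decreasing length, and rows of equal length by increasing rigging. The \defn{vacancy numbers} and the \defn{coriggings} are
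\[
p_i^{(a)} = -\sum_{s} A_{a a_s} \min(i,\ell_s), \qquad\qquad x_r^* = p_{\ell_r}^{(a_r)} - x_r.
\]
Replacing every rigging by its corigging gives a rigged configuration $b^*$.

For a set $S$ of rows of $b$, put $|S| = \sum_{r \in S} \ell_r \alpha_{a_r}$, and define its \defn{cocharge} by
\[
\cc(S) = \frac12 \sum_{r,s \in S} A_{a_r a_s} \min(\ell_r,\ell_s) + \sum_{r \in S} x_r .
\]
Define $\cc^*(S)$ in the same way using coriggings. Expanding the quadratic term shows that
\begin{equation}
\label{eq:complement}
\cc^*(S) = \cc(b \setminus S) - \cc(b).
\end{equation}

Call $S$ \defn{initial} if, among the rows of any given color and length, it consists of the first few. Thus initial sets depend only on the shape. Let $\lambda^{(a)}$ be the conjugate of $\nu^{(a)}$, and let $k_j^{(a)}(S)$ be the number of rows in $S$ of color $a$ and length at least $j$. Initial sets correspond bijectively to arrays $(k_j^{(a)})$ such that both $k_j^{(a)}$ and $\lambda_j^{(a)} - k_j^{(a)}$ are nonnegative and weakly decreasing in $j$. We write $S' \preceq S$ if $k_j^{(a)}(S') \leq k_j^{(a)}(S)$ for all $a$ and $j$. The \defn{columns} of $S$ are the divisors $D_j(S) = \sum_a k_j^{(a)}(S)\, C_a$, and we put $D_j = D_j(b)$. By (S2),
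\begin{equation}
\label{eq:columns}
\cc(S) = \sum_j \chi(\OO_{D_j(S)}) + \sum_{r \in S} x_r.
\end{equation}

For the rest of this section, suppose that $A$ is a generalized Cartan matrix. Let $\varepsilon_a(b)$ be the maximum of $0$ and the numbers $-x_r$ with $a_r = a$. We call $b$ \defn{$a$-admissible} if $x_r \geq -\ell_r$ whenever $a_r = a$.

\begin{dfn}[\cite{S06,SS15}]
Let $b$ be $a$-admissible and put $x = -\varepsilon_a(b)$. Allow rows of length $0$ with rigging $0$.
\begin{itemize}
\item[\defn{$e_a$}:] This is defined when $x < 0$. It shortens by one box a shortest row of color $a$ with rigging $x$, and gives that row the rigging $x+1$.
\item[\defn{$f_a$}:] This lengthens by one box a longest row of color $a$ with rigging $x$, and gives that row the rigging $x-1$.
\end{itemize}
In both cases, all other rows keep their coriggings.
\end{dfn}

\begin{lemma}
\label{lemma:elementary}
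If $b$ is $a$-admissible and $\varepsilon_a(b) > 0$, then $\cc(e_a b) = \cc(b)$ and $f_a e_a b = b$.
\end{lemma}

\begin{proof}
Let the selected row have length $\ell$ and rigging $x$. Every other row $s$ with $\ell_s \geq \ell$ has its rigging raised by $A_{a a_s}$, and shorter rows are unaffected. If $m$ is the sum of these changes, then the riggings gain $m+1$ in total, while the quadratic term loses $m+1$. In $e_a b$, the rows of color $a$ have riggings at least $x+1$, and those of length at least $\ell$ have riggings at least $x+2$. So $f_a$ selects the shortened row.
\end{proof}

Let $\RC(\infty)$ be the set generated from the empty configuration by the $f_a$.

\begin{thm}[\cite{SS15,SS17,SS18}]
\label{thm:SS}
The set $\RC(\infty)$ is a crystal isomorphic to $B(\infty)$, and its $\ast$-involution is $b \mapsto b^*$.
\end{thm}

\begin{ex}
\label{ex:running}
We borrow the running example of~\cite{SS18}, in type $D_4$ with central node $2$. Writing rows as pairs (length, rigging), it is
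\[
b^{(1)} = (2,0), \qquad b^{(2)} = (3,-2),(1,-1), \qquad b^{(3)} = (2,0), \qquad b^{(4)} = (1,0).
\]
Its columns are $D_1 = C_1 + 2C_2 + C_3 + C_4$, $D_2 = C_1 + C_2 + C_3$, and $D_3 = C_2$. Each is a root, so $\cc(b) = 3 - 3 = 0$.
\end{ex}

\section{Irreducible components}
\label{sec:components}

In this section and the next, the genera $g_a$ are arbitrary. Let $F$ be a pure sheaf, and let $y$ be a uniformizer of $R_a$. There is a unique partition $\lambda^{(a)}$ with
\begin{equation}
\label{eq:stalk}
F_{\eta_a} \iso \bigoplus_j R_a / (y^{\lambda_j^{(a)}}).
\end{equation}
Let $F_{a,n}$ be the saturated subsheaf with stalk $y^n F_{\eta_a}$ at $\eta_a$ and stalk $F_{\eta_c}$ at every other $\eta_c$. For $n \geq 1$, put
\[
E_{a,n}(F) = (F_{a,n-1}/F_{a,n}) \otimes \OO_X\bigl((n-1)C_a\bigr).
\]
This is a vector bundle on $C_a$ of rank $\nu_n^{(a)}$, where $\nu^{(a)}$ is the conjugate of $\lambda^{(a)}$. Multiplication by $\cI_a$ gives generically surjective maps $E_{a,n}(F) \to E_{a,n+1}(F)$. So the degree weakly increases whenever the rank stays the same.

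\begin{dfn}
The \defn{rigged configuration of $F$}, denoted $\rho(F)$, has as its $n$-th row of color $a$ a row of length $\operatorname{rank} E_{a,n}(F)$ and rigging $\deg E_{a,n}(F)$.
\end{dfn}

By Riemann--Roch on $C_a$, if this row has length $\ell$ and rigging $x$, then
\begin{equation}
\label{eq:row_chi}
\chi(F_{a,n-1}/F_{a,n}) = x + A_{aa}\bigl(n - \tfrac12\bigr)\ell.
\end{equation}

Let $S$ be an initial set of rows of $\rho(F)$, and write $k_j = k_j^{(a)}(S)$ and $\lambda_j = \lambda_j^{(a)}$. Let $F_S$ be the saturated subsheaf whose stalk at each $\eta_a$ is
\begin{equation}
\label{eq:invariant}
\bigoplus_j (y^{k_j})/(y^{\lambda_j}) = \sum_j y^{k_j} \ker(y^{\lambda_j}),
\end{equation}
and put $F^S = F/F_S$. The shape of $\rho(F^S)$ is that of $S$, and $F^{S'}$ is a quotient of $F^S$ when $S' \preceq S$.

The modules~\eqref{eq:invariant} are exactly the submodules of $F_{\eta_a}$ that are stable under $\End(F_{\eta_a})$. Indeed, a stable submodule is the sum of its intersections with the summands in~\eqref{eq:stalk}. Stability under the maps between summands says that $k_j$ and $\lambda_j - k_j$ weakly decrease.

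Call $F$ \defn{diagonal} if $F_p \iso \bigoplus_j \OO_{D_j,p}$ at every node $p$ of $C$, where the $D_j$ are the columns of $\rho(F)$. Let $\MM_\nu$ be the locus where $\rho(F)$ has shape $\nu$. It is locally closed, since the length of $F_{\eta_a}/y^nF_{\eta_a}$ is upper semicontinuous.

\begin{lemma}
\label{lemma:open}
The diagonal sheaves form an open subset of $\MM_\nu$. For every initial $S$, the function $\chi(F^S)$ is lower semicontinuous on $\MM_\nu$.
\end{lemma}

\begin{proof}
Present a family over a reduced base by a square matrix near a node $p$. On each fiber, the greatest common divisor of the $k \times k$ minors is a monomial $d_k$ in the equations of the two branches, and $d_k$ depends only on $\nu$ and the size of the matrix. So $d_k$ divides these minors in the family. A fiber is diagonal at $p$ if and only if, for every $k$, some minor divided by $d_k$ is a unit at $p$. For the nontrivial direction, pivot on an entry that generates $(d_1)$ and use induction. This condition is open.

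The function $\chi(F^S)$ is constructible by generic flatness. Over a discrete valuation ring, extend the quotient $F^S$ of the generic fiber to a flat quotient, with special fiber $F_0 \to Q_0$. The powers of $y$ have constant rank, so their kernels commute with specialization at each $\eta_a$. Hence the kernel of $F_0 \to Q_0$ contains the stalks~\eqref{eq:invariant}, and comparing lengths shows that it has exactly these stalks. Thus $F_0^S$ is the quotient of $Q_0$ by a subsheaf of finite length, and $\chi(F_0^S) \leq \chi(Q_0) = \chi(F^S)$.
\end{proof}

\begin{lemma}
\label{lemma:upper}
Let $F$ be diagonal, and let $S$ be an initial set of rows of $\rho(F)$. Then $\chi(F^S) \leq \cc(S)$. Equality holds if $S$ consists of the first few rows of each color.
\end{lemma}

\begin{proof}
First suppose $S$ contains all rows. Let $F^{(a)}$ be the largest pure quotient of $F$ supported on $C_a$. By~\eqref{eq:row_chi}, $\chi(F^{(a)})$ is the cocharge of the rows of color $a$. The map $F \to \bigoplus_a F^{(a)}$ is injective, and its cokernel is supported at the nodes. At a point of $C_a \cap C_c$, the cokernel has length
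\[
\sum_j \lambda_j^{(a)} \lambda_j^{(c)} = \sum_{a_r = a,\ a_s = c} \min(\ell_r,\ell_s).
\]
Therefore $\chi(F) = \cc(\rho(F))$.

In general $F^S$ is diagonal, so $\chi(F^S) = \cc(\rho(F^S))$. It remains to compare riggings. Fix $a$, and suppose that the $n$-th row of $S$ of color $a$ is the $(n+t)$-th row of $\nu^{(a)}$, with length $\ell$. As $S$ is initial, $t = \lambda_{\ell+1} - k_{\ell+1}$. We have $k_j \geq n$ for $j \leq \ell$ and $k_j < n$ for $j > \ell$. So for $i \in \{n-1,n\}$, the preimage of $(F^S)_{a,i}$ in $F$ has stalk
\[
N_i = \bigoplus_{j \leq \ell} (y^{i})/(y^{\lambda_j}) \oplus \bigoplus_{j > \ell} (y^{k_j})/(y^{\lambda_j})
\]
at $\eta_a$. The second sum is killed by $y^t$, because $\lambda_j - k_j \leq t$ for $j > \ell$. Hence $y^t N_i \subseteq y^{i+t} F_{\eta_a}$, and multiplication by $\cI_a^t$ induces a map
\[
E_{a,n}(F^S) \longrightarrow E_{a,n+t}(F).
\]
Both generic fibers are spanned by the first $\ell$ summands, so this map is generically an isomorphism. This gives the inequality of degrees. If $t = 0$, then $N_i = y^iF_{\eta_a}$ and the map is an isomorphism.
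\end{proof}

\begin{lemma}
\label{lemma:model}
For every rigged configuration $b$, there is a diagonal sheaf $F$ of the same shape such that $\chi(F^S) = \cc(S)$ for all initial sets $S$ of rows of $b$.
\end{lemma}

\begin{proof}
Suppose first that rows of the same color and length have the same rigging. Choose line bundles $L_j$ on $D_j$ such that $\sum_{j \leq \ell_r} \deg(L_j|_{C_{a_r}}) = x_r$ for all $r$, and put $F = \bigoplus_j L_j$. Then $F^S = \bigoplus_j L_j|_{D_j(S)}$, and the claim follows from~\eqref{eq:columns}.

Every $b$ is obtained from such a configuration by repeatedly lowering the first $k$ riggings of a color $a$ by one, for various $a$ and $k$. For each such step, choose a new smooth point $p$ of $C$ on $C_a$. Choose coordinates $x,y$ at $p$ with $C_a = \{y = 0\}$, and local generators $u_j$ of the $L_j$. Replace $F$ by the kernel of the surjection
\[
F \longrightarrow \OO_{X,p}/(x,y^k), \qquad u_j \longmapsto y^{\max(k - \lambda_j,0)}.
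\]
This lowers $\chi(F^S)$ by the colength of the image of $F_S$. If the $k$-th row has length $\ell$, then that colength is
\[
\min_j \bigl(k_j + \max(k - \lambda_j,0)\bigr) = k_{\ell+1} + \min(k_\ell - k_{\ell+1},\, k - \lambda_{\ell+1}),
\]
since the minimum is attained at $j = \ell$ or $j = \ell+1$. This is the number of rows of $S$ among the first $k$ rows of color $a$, as required.
\end{proof}

\begin{ex}
\label{ex:model}
For Example~\ref{ex:running}, we may take $F = L_1 \oplus \OO_{D_2} \oplus \OO_{C_2}(-1)$, where $L_1$ has degree $-1$ on $C_2$ and degree $0$ on the other curves. The three summands have Euler characteristics $-1$, $1$, and $0$.
\end{ex}

Fix a total order on $I$. List all rows of $b$ color by color, and let $S_t$ consist of the first $t$ rows in this list. If $b$ has shape $\nu$, define
\[
Z_b^\circ = \{ F \in \MM_\nu : \chi(F^{S_t}) = \cc(S_t) \text{ for all } t \}.
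\]
This set is locally closed by Lemma~\ref{lemma:open}.

\begin{lemma}
\label{lemma:strata}
The sets $Z_b^\circ$ partition $\MM$. Each is irreducible of dimension $D^2/2$, where $D = |b|$.
\end{lemma}

\begin{proof}
Given $F \in \MM_\nu$, the equations $\chi(F^{S_t}) = \cc(S_t)$ determine unique integers $x_r$. Let $G = F_S$, where $S$ consists of all rows of colors less than $a$. By~\eqref{eq:row_chi}, the $n$-th row $r$ of color $a$ has
\[
x_r = \deg E_{a,n}(G) - \sum_{s \in S} A_{a a_s} \min(\ell_r,\ell_s).
\]
So the $x_r$ weakly increase along rows of equal length, and $F$ lies in exactly one $Z_b^\circ$.

For the second claim we use induction on the number of rows. The empty configuration corresponds to the zero sheaf. Let the first row of $b$ have color $a$, length $\ell$, and rigging $x$. Let the second row of color $a$ have length $\ell'$ and rigging $x'$, with $\ell' = x' = 0$ if there is none. Form $b'$ by deleting the first row and adding $A_{a a_r}\min(\ell,\ell_r)$ to every other rigging $x_r$, and put $D' = |b'|$.

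Consider extensions
\[
0 \longrightarrow F' \longrightarrow F \longrightarrow E \longrightarrow 0,
\]
where $F' \in Z_{b'}^\circ$ and $E$ is a bundle on $C_a$ of rank $\ell$ and degree $x$. The bundle $H = E_{a,1}(F')(C_a)$ has rank $\ell'$ and degree $x'$. Multiplication by $\cI_a$ in $F$ gives a map $\phi \colon E \to H$. By Nakayama's lemma, $F' = F_{a,1}$ if and only if $\phi$ is generically surjective. Let $\cE$ be the open substack of extensions where this holds. It maps onto $Z_b^\circ$, bijectively on isomorphism classes and on automorphism groups. Write $\chi_a$ for the Euler form on $C_a$. By (S4), every component of $\cE$ has dimension at least
\[
D'^2/2 - \chi_a(E,E) + \ell\, C_a \cdot D' = D^2/2.
\]
It therefore suffices to show that every fiber of $\cE \to Z_{b'}^\circ$ has dimension $d = (D^2 - D'^2)/2$ and has only one component of that dimension. Fix $F'$.

\step{The extensions with given $(E,\phi)$}
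We have
\[
\mathcal{E}xt^1(E,F') = \mathcal{H}om_{C_a}\bigl(E, F'(C_a)|_{C_a}\bigr), \qquad \mathcal{E}xt^2(E,F') = 0.
\]
The map $F'(C_a)|_{C_a} \to H$ is surjective with kernel of finite length. By the local-to-global spectral sequence, $\Ext^1(E,F') \to \Hom(E,H)$ is surjective and $\Ext^2(E,F') \iso \Ext^1_{C_a}(E,H)$. So the extensions with given $(E,\phi)$ form the quotient of an affine space by $\Hom(E,F')$. This stack is irreducible of dimension $\ell\, C_a \cdot D' - \chi_a(E,H)$.

\step{The pairs $(E,\phi)$}
Suppose the cokernel of $\phi$ has length $t$. Such a pair consists of a subsheaf $H_t \subseteq H$ of colength $t$, a bundle $K$ of rank $\ell - \ell'$ and degree $x - x' + t$, and an extension of $H_t$ by $K$. When nonempty, the stack of these data is irreducible of dimension
\[
\ell' t - \chi_a(K,K) - \chi_a(H_t,K) = \chi_a(E,H) - \chi_a(E,E) - (\ell - \ell')t.
\]

Thus the part of the fiber with given $t$ has dimension $d - (\ell - \ell')t$, and it has one component of that dimension. If $\ell > \ell'$, then $t = 0$ occurs and is the only value giving $d$. If $\ell = \ell'$, then only $t = x' - x \geq 0$ occurs.
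\end{proof}

Let $Z_b$ be the closure of $Z_b^\circ$.

\begin{thm}
\label{thm:components}
The map $b \mapsto Z_b$ is a bijection from the set of all rigged configurations to the set of irreducible components of $\MM$. The component $Z_b$ has dimension $-(|b|,|b|)/2$. For generic $F \in Z_b$ and every initial set $S$, we have
\[
\rho(F) = b, \qquad\qquad \chi(F^S) = \cc(S).
\]
In particular, $\chi(F) = \cc(b)$, and $Z_b$ does not depend on the order chosen on $I$.
\end{thm}

\begin{proof}
The partition in Lemma~\ref{lemma:strata} is locally finite, and its parts of a given class are irreducible of the same dimension. This proves the first two claims. The sheaf of Lemma~\ref{lemma:model} lies in $Z_b^\circ$. By Lemma~\ref{lemma:open}, a generic $F \in Z_b^\circ$ is therefore diagonal and satisfies $\chi(F^S) \geq \cc(S)$. The equality in Lemma~\ref{lemma:upper}, applied to the sets $S_t$, gives $\rho(F) = b$. The inequality in that lemma then gives $\chi(F^S) \leq \cc(S)$.
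\end{proof}

\begin{cor}
\label{cor:duality}
The duality $F \mapsto F^\vee$ carries $Z_b$ to $Z_{b^*}$.
\end{cor}

\begin{proof}
Duality permutes the components and preserves shapes. Let $F \in Z_b$ be generic. Given an initial $S$, let $S'$ be the initial set with $k_j^{(a)}(S') = \lambda_j^{(a)} - k_j^{(a)}(S)$. By~\eqref{eq:invariant}, $(F^\vee)^S = (F_{S'})^\vee$. So~\eqref{eq:complement} gives
\[
\chi\bigl((F^\vee)^S\bigr) = \cc(S') - \cc(b) = \cc^*(b \setminus S').
\]
In each color and length, $b \setminus S'$ consists of the rows with the smallest coriggings. So it is the initial set $S$ of $b^*$, and $F^\vee \in Z_{b^*}^\circ$.
\end{proof}

\section{Tau functions}
\label{sec:tau}

Let $\theta \colon \ZZ^I \to \ZZ$ be linear, and let $L$ be a line bundle on $X$ of degree $\theta(\alpha_a)$ on each $C_a$. Following~\cite{KSY07}, with our own normalization, define the \defn{tau function}
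\[
\tau_\theta(b) = \max_{T} \bigl( \theta(|T|) - \cc^*(T) \bigr),
\]
where $T$ runs over all sets of rows of $b$.

\begin{thm}
\label{thm:tau}
For generic $F \in Z_b$, we have $h^0(F \otimes L) = \tau_\theta(b)$. Moreover, for every initial set $S$,
\begin{equation}
\label{eq:h1}
h^1(F^S \otimes L) = \max_{S' \preceq S} \bigl( -\cc(S') - \theta(|S'|) \bigr).
\end{equation}
\end{thm}

\begin{proof}
Tensoring with $L$ is an automorphism of $\MM$ that adds $\theta(\alpha_{a_r})\ell_r$ to each rigging. So we may assume $L = \OO_X$. Choose a dense open subset $U \subseteq Z_b^\circ$ that meets no other component and on which all the numbers $\chi(F^S)$ and $h^0(F^S)$ are constant. Then $U$ is open in $\MM$. Let $F \in U$.

For $S' \preceq S$, we have $h^1(F^S) \geq h^1(F^{S'}) \geq -\cc(S')$. We prove the reverse inequality in~\eqref{eq:h1} by induction along $\preceq$. Put $Q = F^S$. If $H^0(Q) = 0$, then $h^1(Q) = -\cc(S)$ and we are done. So assume $H^0(Q) \neq 0$.

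Choose a smooth point $p_a$ of $C$ on each $C_a$. Any $\phi \in \End(F_{\eta_a})$ is a holomorphic endomorphism of $F$ over a small punctured disc around $p_a$. For $t \in \CC$, glue the restriction of $F$ to the disc to its restriction to the complement of $p_a$ by $\exp(t\phi)$. We obtain a holomorphic family of sheaves $F_t$ on the projective curve $[F]$, with $F_0 = F$. They are algebraic by GAGA and locally isomorphic to $F$, and they lie in $U$ for small $t$.

Since $\phi$ preserves the stalks~\eqref{eq:invariant}, the sheaf $F_t^S$ is obtained from $Q$ by the same gluing. As $h^0(F_t^S)$ is constant, every $s \in H^0(Q)$ extends to first order in $t$. The obstruction to such an extension is the \v{C}ech class in $H^1(Q)$ of the section $\phi(s)$ on the punctured disc. Hence this class vanishes for all $a$, $\phi$, and $s$.

Let $G \subseteq Q$ be the saturated subsheaf with $G_\eta = \End(F_\eta) \cdot H^0(Q)$. The complement of the points $p_a$ is affine, so $H^1(G)$ is spanned by the \v{C}ech classes of elements of the $G_{\eta_a}$. These elements are sums of sections $\phi(s)$. Therefore $H^1(G) \to H^1(Q)$ is zero, and $H^1(Q) \iso H^1(Q/G)$. The preimage of $G_\eta$ in $F_\eta$ is stable under $\End(F_\eta)$, and $G \neq 0$. So $Q/G = F^{S'}$ for some $S' \prec S$, and induction proves~\eqref{eq:h1}.

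Finally, let $S$ consist of all rows. The maximum in~\eqref{eq:h1} is unchanged if $S'$ runs over all sets of rows, since initial sets use the smallest riggings. Adding $\chi(F) = \cc(b)$ and using~\eqref{eq:complement} gives the formula for $h^0$.
\end{proof}

\begin{ex}
In Example~\ref{ex:running}, every set of rows has nonnegative cocharge and $\cc(b) = 0$. So the generic sheaf in $Z_b$ has no cohomology, although the sheaf of Example~\ref{ex:model} has a section.
\end{ex}

\section{Crystal structure}
\label{sec:crystal}

From now on every $C_a$ is rational, so $A$ is a symmetric generalized Cartan matrix. Put $\Sigma_a = \OO_{C_a}(-1)$. Then
\[
\Sigma_a^\vee \iso \Sigma_a, \qquad \Sigma_a \otimes \omega_X \iso \Sigma_a, \qquad \Ext^1(\Sigma_a,\Sigma_a) = 0.
\]

\begin{lemma}
\label{lemma:selection}
Let $F \in Z_b$ be generic.
\begin{enumerate}
\item We have $\dim\Hom(F,\Sigma_a) = \varepsilon_a(b)$ and $\dim\Hom(\Sigma_a,F) = \varepsilon_a(b^*)$.
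\item We have $\Hom(F,\OO_{C_a}(-2)) = 0$ if and only if $b$ is $a$-admissible.
\item Suppose $\varepsilon_a(b) > 0$, and let $\ell$ be the least length of a row of color $a$ with rigging $-\varepsilon_a(b)$. For generic $\phi \colon F \to \Sigma_a$, the decomposition~\eqref{eq:stalk} can be chosen so that $\phi$ vanishes on all summands except the $\ell$-th.
\end{enumerate}
\end{lemma}

\begin{proof}
For each row length $m$ of $\nu^{(a)}$, let $Q_m = F^S$, where $S$ consists of the first row of color $a$ and length $m$. This is a bundle on $C_a$ whose generic fiber is spanned by the first $m$ summands of~\eqref{eq:stalk}. Serre duality on $C_a$ and Equation~\eqref{eq:h1} give
\[
\dim\Hom\bigl(Q_m,\OO_{C_a}(k)\bigr) = \max\bigl( \{0\} \cup \{ (k+1)\ell_r - x_r : a_r = a,\ \ell_r \leq m \} \bigr).
\]
For the largest $m$ we have $Q_m = E_{a,1}(F)$, and every map from $F$ to a line bundle on $C_a$ factors through it. Taking $k = -1$ and $k = -2$, and using Corollary~\ref{cor:duality}, proves (1) and (2).

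For $k = -1$, the formula also shows that every $\phi$ factors through $Q_\ell$, while a generic $\phi$ factors through no $Q_m$ with $m < \ell$. So $\phi$ vanishes on the summands with $j > \ell$, and it is nonzero on some summand with $\lambda_j = \lambda_\ell$. After a permutation, we may assume this is the $\ell$-th. Subtracting multiples of its generator from the earlier generators proves (3).
\end{proof}

\begin{thm}
\label{thm:crystal}
Let $b$ be $a$-admissible, and let $F \in Z_b$ be generic.
\begin{enumerate}
\item If $\varepsilon_a(b) > 0$, then a generic map $F \to \Sigma_a$ is surjective, and its kernel is a generic point of $Z_{e_a b}$.
\item The middle term of a generic extension $0 \to F \to F'' \to \Sigma_a \to 0$ is a generic point of $Z_{f_a b}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\overline{F}$ range over the open part of a component on which $\Hom(\overline{F},\Sigma_a) = 0$, assumed nonempty. There $\Ext^2(\Sigma_a,\overline{F}) = 0$ by (S2). By (S4), the extensions
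\begin{equation}
\label{eq:string}
0 \longrightarrow \overline{F} \longrightarrow F \longrightarrow \Sigma_a^{\oplus m} \longrightarrow 0
\end{equation}
form an irreducible stack of dimension $[F]^2/2$. For such $F$ we have $\Hom(F,\Sigma_a) = \CC^m$, and $\overline{F}$ is the common kernel of these maps. So these $F$ are dense in a component. That component is $a$-admissible, since $\Hom(F,\OO_{C_a}(-2)) = 0$.

Conversely, let $b$ be $a$-admissible with $\varepsilon_a(b) = m$, and let $F \in Z_b$ be generic. By Lemma~\ref{lemma:selection}, $E_{a,1}(F)$ is the sum of $\Sigma_a^{\oplus m}$ and line bundles of nonnegative degree. This gives a sequence~\eqref{eq:string}, and $\Hom(\overline{F},\Sigma_a) = 0$ because $\Ext^1(\Sigma_a,\Sigma_a) = 0$.

Thus the $a$-admissible components are arranged in strings indexed by $m \geq 0$. Taking the kernel of a generic map to $\Sigma_a$ forgets one of the $m$ extension classes, so it moves one step down the string. The map $\Ext^1(\Sigma_a,\overline{F}) \to \Ext^1(\Sigma_a,F)$ is surjective, so a generic extension moves one step up. By Lemma~\ref{lemma:elementary}, (2) now follows from (1).

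It remains to identify the component $Z_{b'}$ in which $F' = \ker\phi$ is generic. Take $\ell$ as in Lemma~\ref{lemma:selection}(3), and let $n = \lambda_\ell^{(a)}$ be the number of rows of color $a$ and length at least $\ell$. That lemma shows that $F'_{\eta_a}$ is obtained by replacing the $\ell$-th summand by its multiples of $y$. Hence $b'$ and $e_a b$ have the same shape. We compare their riggings.

\step{Other colors, and rows of length at least $\ell$}
Let $F[c,i]$ be the subsheaf killed by $\cI_c^i$. Its dual is $F^\vee/(F^\vee)_{c,i}$. By Corollary~\ref{cor:duality} and~\eqref{eq:row_chi}, the sheaves $F[c,1],\dots,F[c,i]$ determine the first $i$ rows of color $c$ in $b^*$. The map $\phi$ vanishes on $F[c,i]$ if $c \neq a$, and also if $c = a$ and $i < n$. In these cases $F'[c,i] = F[c,i]$. So all coriggings of colors $c \neq a$ are preserved, as are the first $n-1$ rows of color $a$ in $b^*$. The omitted $n$-th row has length $\ell$ and the largest corigging among rows of that length. It is therefore the row selected by $e_a$.

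\step{Rows of color $a$ and length less than $\ell$}
For $i \geq n$, we have $y^i F'_{\eta_a} = y^i F_{\eta_a}$, and hence $F'_{a,i} = F_{a,i}$. So the rows after the $n$-th keep their riggings. Their vacancy numbers do not change, so they also keep their coriggings.

\step{The shortened row}
We have shown that $b'$ and $e_a b$ agree except possibly in one rigging. That rigging agrees too, because $\cc(b') = \chi(F') = \chi(F) = \cc(b) = \cc(e_a b)$.
\end{proof}

\begin{ex}
In Example~\ref{ex:running}, we have $\dim\Hom(F,\Sigma_2) = 2$ and $\ell = 3$. The kernel of a generic map $F \to \Sigma_2$ has columns $D_1$ and $D_2$. Its rows of color $2$ are $(2,-1)$ and $(1,-1)$.
\end{ex}

Let $\cA$ be the category of iterated extensions of the sheaves $\Sigma_a$. Let $G$ be a subsheaf of some $F \in \cA$. Intersecting $G$ with a filtration of $F$ by the $\Sigma_a$ shows that $\chi(G) \leq 0$, and that equality holds if and only if $G \in \cA$. In that case $F/G \in \cA$ as well. It follows that $\cA$ is an abelian subcategory whose simple objects are the $\Sigma_a$. Its objects of a given class form a bounded constructible subset of $\MM$.

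\begin{cor}
\label{cor:Binf}
We have $b \in \RC(\infty)$ if and only if the generic sheaf in $Z_b$ lies in $\cA$. These components form the crystal $B(\infty)$ under generic Hecke modifications, and its $\ast$-involution is $F \mapsto F^\vee$.
\end{cor}

\begin{proof}
An object of $\cA$ has no nonzero map to $\OO_{C_a}(-2)$. So a component whose generic sheaf lies in $\cA$ is $a$-admissible for all $a$. Since $\cA$ is closed under extensions and kernels, Theorem~\ref{thm:crystal} shows that the set of such components is closed under $f_a$ and $e_a$. Every nonzero object of $\cA$ maps onto some $\Sigma_a$, so this set is generated from the zero sheaf by the $f_a$. Now apply Theorem~\ref{thm:SS} and Corollary~\ref{cor:duality}.
\end{proof}

We next recover the fermionic formulas. Let $(a_1,s_1),\dots,(a_N,s_N)$ be elements of $I \times \ZZ_{>0}$, which in finite type specify a tensor product of Kirillov--Reshetikhin modules. Enlarge the Dynkin graph by new nodes $h_i$, each joined to $a_i$ by one edge, and take $X$ for the enlarged graph. Call a component \defn{framed} if its only row of color $h_i$ is $(s_i,-s_i)$, for every $i$. For a shape $\nu$ with colors in $I$, let $m_j^{(a)}$ be the multiplicity of $j$ in $\nu^{(a)}$, and put
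\begin{align*}
P_j^{(a)} &= \sum_{i \,:\, a_i = a} \min(j,s_i) - \sum_{c,k} A_{ac} \min(j,k)\, m_k^{(c)}, \\
c(\nu) &= \frac12 \sum_{a,c,j,k} A_{ac} \min(j,k)\, m_j^{(a)} m_k^{(c)} - \sum_{i,j} \min(j,s_i)\, m_j^{(a_i)}.
\end{align*}

\begin{cor}
\label{cor:fermionic}
Fix $\beta \in \sum_{a \in I} \ZZ_{\geq 0}\,\alpha_a$. Let $Z$ run over the framed components of class $\beta + \sum_i s_i \alpha_{h_i}$ whose generic sheaf $F_Z$ satisfies $\Hom(F_Z,\Sigma_a) = \Hom(\Sigma_a,F_Z) = 0$ for all $a \in I$. Then
\[
\sum_Z q^{\chi(F_Z)} = \sum_{|\nu| = \beta} q^{c(\nu)} \prod_{m_j^{(a)} > 0} \genfrac{[}{]}{0pt}{}{P_j^{(a)} + m_j^{(a)}}{m_j^{(a)}}_q,
\]
where a factor with $P_j^{(a)} < 0$ is zero.
\end{cor}

\begin{proof}
The vacancy numbers at the nodes of $I$ are the $P_j^{(a)}$. By Lemma~\ref{lemma:selection}(1), the vanishing conditions say that $0 \leq x_r \leq P_{\ell_r}^{(a_r)}$ for all rows with colors in $I$. By Theorem~\ref{thm:components}, $\chi(F_Z)$ is $c(\nu)$ plus the sum of these riggings.
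\end{proof}

\section{KLR polytopes}
\label{sec:polytopes}

For $b \in \RC(\infty)$ and generic $F \in Z_b$, let $\Pol(b) \subseteq \RR^I$ be the convex hull of the classes $[G]$ of the subsheaves $G \subseteq F$ with $\chi(G) = 0$. These are the subobjects of $F$ in $\cA$. By constructibility, $\Pol(b)$ does not depend on the generic choice of $F$.

Fix Khovanov--Lauda--Rouquier algebras for $A$, over any field. The character $\ch V$ of a module $V$ is the function on words in $I$ that records the dimensions of the word spaces. We use the following results of~\cite{KL09,KL11,LV11} on gradable modules.
\begin{itemize}
\item[(K1)] The simple modules $V_b$ are indexed by $b \in B(\infty)$. If $n = \varepsilon_a(b)$, then $\ch V_b$ vanishes on words ending in $a^{n+1}$, and $\ch V_b(w a^n) = n!\, \ch V_{e_a^n b}(w)$.
\item[(K2)] The characters $\ch V_b$ of a given weight form a basis for the functions on words of that weight which vanish on the ideal of Serre relations.
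\item[(K3)] The induction product $V' \circ V''$ is left adjoint to restriction, and its character is the shuffle product of the two characters.
\end{itemize}
The \defn{KLR polytope} $P(b)$ is the convex hull of the weights $\beta$ with $\Res_{\beta,|b|-\beta} V_b \neq 0$, that is, of the weights of the prefixes of the words of $V_b$. In finite type it is the MV polytope of $b$~\cite[Thm.~A]{TW}. We do not consider the edge decorations of~\cite{TW}.

For $F \in \cA$, let $\delta_F(a_1 \cdots a_d)$ be the Euler characteristic of the projective variety of flags $0 = F_0 \subset \dots \subset F_d = F$ with $F_i/F_{i-1} \iso \Sigma_{a_i}$. Let $\delta_b$ be the generic value of $\delta_F$ on $Z_b$.

\begin{lemma}
\label{lemma:expansion}
The function $\delta_b$ is a linear combination of the $\ch V_{b'}$ in which $\ch V_b$ has nonzero coefficient.
\end{lemma}

\begin{proof}
We first check the Serre relation for $a \neq c$, with $m = C_a \cdot C_c$. Integrating over the remaining steps of the flag, it suffices to treat $F \in \cA$ of class $\alpha_c + (m+1)\alpha_a$.

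Let $N$ be the common kernel of all maps $F \to \Sigma_a$. Then $\Hom(N,\Sigma_a) = 0$. So $N$ maps onto $\Sigma_c$, with kernel $W_0 \iso \Sigma_a^{\oplus r}$ for some $r$. By (S2), $\dim\Ext^1(\Sigma_a,N) = r + C_a \cdot [N] = m - r$. Since $F/N \iso \Sigma_a^{\oplus(m+1-r)}$, the long exact sequence shows that $s = \dim\Hom(\Sigma_a,F)$ exceeds $r$.

Consider the pairs $W \subset W' \subseteq F$ with $W \iso \Sigma_a^{\oplus i}$ and $W'/W \iso \Sigma_c$. They are exactly the pairs with $W_0 \subseteq W \subseteq \Sigma_a^{\oplus s}$ and $W' = W + N$, so they form a Grassmannian. Hence
\[
\sum_i (-1)^i \frac{\delta_F(a^i c\, a^{m+1-i})}{i!\,(m+1-i)!} = \sum_i (-1)^i \binom{s-r}{i-r} = 0.
\]
By (K2), $\delta_b$ is a combination of the $\ch V_{b'}$.

The sequence~\eqref{eq:string} and Theorem~\ref{thm:crystal} show that the functions $\delta_b$ satisfy the two properties in (K1). Fix a sequence $a_1,a_2,\dots$ containing every node infinitely often. Attach to $b$ its string datum $n_1 = \varepsilon_{a_1}(b)$, $n_2 = \varepsilon_{a_2}(e_{a_1}^{n_1}b),\dots$, and the word $w_b = \cdots a_2^{n_2} a_1^{n_1}$. Order the elements of a given weight lexicographically by string datum. Then $\delta_b$ and $\ch V_b$ are both nonzero on $w_b$, and both vanish on $w_{b'}$ for $b' > b$. So the largest $b'$ that occurs in the expansion of $\delta_b$ is $b$.
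\end{proof}

Let $\xi \colon \RR^I \to \RR$ be linear and injective on $\ZZ^I$. Let $v(b)$ and $v'(b)$ be the vertices of $\Pol(b)$ and $P(b)$, respectively, at which $\xi$ is largest.

\begin{lemma}
\label{lemma:count}
For all $\beta$ and $\gamma$, the functions $v$ and $v'$ take the value $\beta$ equally often on the elements $b$ with $|b| = \beta + \gamma$. Moreover, if $v'(b) = \beta$, then $\Res_{\beta,\gamma} V_b$ is simple and determines $b$.
\end{lemma}

\begin{proof}
For either function, let $n^+_\beta$ count the $b$ with $|b| = \beta$ and vertex $\beta$. Let $n^-_\gamma$ count the $b$ with $|b| = \gamma$ and vertex $0$. We claim that the number in question is $n^+_\beta n^-_\gamma$.

\step{Modules}
Suppose $v'(b) = \beta$, and let $V' \boxtimes V''$ be a simple submodule of $\Res_{\beta,\gamma} V_b$. Then $V'$ has vertex $\beta$, $V''$ has vertex $0$, and $V_b$ is a quotient of $V' \circ V''$. Conversely, take any simple $V'$ and $V''$ with these vertices. A prefix of a shuffle of their words has $\xi \leq \xi(\beta)$, with equality only if it is the whole word of $V'$. So $\Res_{\beta,\gamma}(V' \circ V'') = V' \boxtimes V''$, and this subspace generates $V' \circ V''$. Hence $V' \circ V''$ has a unique simple quotient, which has vertex $\beta$ and the same restriction. This proves the claim for $v'$ and the last assertion.

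\step{Sheaves}
Every $F \in \cA$ has a unique subobject $G$ maximizing $\xi$, since the maximizers are closed under sums and intersections. Then $\xi$ is positive on the nonzero quotients of $G$ and negative on the nonzero subobjects of $H = F/G$. Conversely, if $G$ and $H$ have these properties, then $G$ is the maximizer in every extension of $H$ by $G$. Moreover $\Hom(G,H \otimes \omega_X) = 0$, because tensoring with $\omega_X$ preserves $\cA$ and preserves classes. So $\Ext^2(H,G) = 0$.

Split the sets of such $G$ of class $\beta$, and of such $H$ of class $\gamma$, into irreducible locally closed pieces. By (S4), the extensions over each pair of pieces form an irreducible subset of $\MM$, and these subsets are disjoint. Such a subset has dimension $(\beta+\gamma)^2/2$ exactly when the two pieces have dimensions $\beta^2/2$ and $\gamma^2/2$. With Corollary~\ref{cor:Binf}, this proves the claim for $v$.

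\smallskip
In both cases we obtain
\[
\sum_{b} z^{|b|} = \Bigl(\sum_\beta n^+_\beta z^\beta\Bigr)\Bigl(\sum_\gamma n^-_\gamma z^\gamma\Bigr).
\]
Apart from the constant term $1$, the first factor is supported where $\xi > 0$ and the second where $\xi < 0$. Taking logarithms shows that such a factorization is unique. So the numbers $n^\pm$ are the same for $v$ and $v'$.
\end{proof}

\begin{thm}
\label{thm:KLR}
For every symmetric generalized Cartan matrix and every $b \in \RC(\infty)$, we have $\Pol(b) = P(b)$.
\end{thm}

\begin{proof}
Expand $\delta_b$ as in Lemma~\ref{lemma:expansion}. Among the $b'$ that occur, let $\beta$ be the vertex $v'(b')$ with the largest value of $\xi$. On words with a prefix of weight $\beta$, only the terms with $v'(b') = \beta$ contribute. These terms are linearly independent there, by Lemma~\ref{lemma:count} and (K2). So $\delta_b$ is nonzero on such a word, and the generic $F \in Z_b$ has a subobject of class $\beta$. Since $b$ occurs in the expansion,
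\[
\xi\bigl(v(b)\bigr) \geq \xi(\beta) \geq \xi\bigl(v'(b)\bigr).
\]
By Lemma~\ref{lemma:count}, the two ends have the same sum over the finitely many $b$ of a given weight. Hence $v(b) = v'(b)$. The functionals $\xi$ are dense, so the polytopes coincide.
\end{proof}

\begin{cor}
\label{cor:closed}
Let $b \in \RC(\infty)$, and let $\theta \colon \ZZ^I \to \ZZ$ be linear. Then
\[
\max_{\beta \in P(b)} \theta(\beta) \leq \tau_\theta(b).
\]
Equality holds if $|\theta(\beta)| \leq 1$ for all $\beta \in \ZZ^I$ with $0 \leq \beta \leq |b|$ and $(\beta,\beta) \leq 2$. In particular, in type $A_n$ the MV polytope of $b$ is
\[
\bigl\{ \beta \in \RR^n : \theta_K(\beta) \leq \tau_{\theta_K}(b) \text{ for all } K \subseteq \{1,\dots,n+1\} \bigr\},
\]
where $\theta_K(\alpha_a) = \mathbf{1}_K(a) - \mathbf{1}_K(a+1)$.
\end{cor}

\begin{proof}
Let $F \in Z_b$ be generic and let $L$ be as in Section~\ref{sec:tau}. For $0 \leq t \leq 1$, put
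\[
\mu_t(G) = \chi(G) + t\,\theta([G]), \qquad\qquad m(t) = \max_{G \subseteq F} \mu_t(G).
\]
The function $m$ is convex and piecewise linear. Since $\chi(G) \leq 0$, Theorem~\ref{thm:KLR} gives $m(t) = t \max_{P(b)} \theta$ for small $t$. We also have $m(1) = \tau_\theta(b)$. Indeed, $\mu_1(G) = \chi(G \otimes L) \leq h^0(F \otimes L)$, and by Theorem~\ref{thm:tau} equality holds for some $G = F_S$. The inequality now follows from convexity.

For the equality, suppose $m$ has a corner at some $t \in (0,1)$. The maximizers of $\mu_t$ are closed under sums and intersections, and $\theta$ is not constant on them. So there are maximizers $G \subset G'$, with none strictly between, such that $N = G'/G$ has $\theta([N]) \neq 0$. We have $\mu_t(N) = 0$, and $\mu_t$ is negative on every nonzero proper subsheaf of $N$. The same is true for $N \otimes \omega_X$. Hence every nonzero map from $N$ to $N$ or to $N \otimes \omega_X$ is an isomorphism. By (S2), $([N],[N]) = \chi(N,N) \leq 2$. The hypothesis then gives $\theta([N]) = \pm 1$, so $\chi(N) = \mp t$ is not an integer. This is a contradiction.

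In type $A_n$, the nonzero $\beta$ with $(\beta,\beta) \leq 2$ are the roots, and each $\theta_K$ takes only the values $0$ and $\pm 1$ on them. The $\theta_K$ include all the chamber coweights, and an MV polytope is cut out by its support function on these~\cite{Kam10}.
\end{proof}

\begin{ex}
In type $A_2$, let $b = f_1 f_2 \emptyset$. It has two rows of length $1$, with riggings $-1$ and $0$. The generic sheaf is the line bundle on $C_1 + C_2$ of degrees $(-1,0)$, and $P(b)$ is the triangle with vertices $0$, $\alpha_2$, and $\alpha_1 + \alpha_2$. Writing $\theta_a = \theta(\alpha_a)$, we have
\[
\tau_\theta(b) = \max(0,\ \theta_1 - 1,\ \theta_2,\ \theta_1 + \theta_2).
\]
This agrees with the support function of the triangle at the six chamber coweights. At $\theta = (2,-2)$ it equals $1$ while the support function is $0$, so the hypothesis in Corollary~\ref{cor:closed} cannot be dropped.
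\end{ex}

\begin{thebibliography}{99}

\bibitem{AJL} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and J.~Lipman, \emph{Studies in duality on Noetherian formal schemes and non-Noetherian ordinary schemes}, Contemp. Math., vol.~244, Amer. Math. Soc., 1999.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem{Beauville} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem{Bozec} T.~Bozec, \emph{Irreducible components of the global nilpotent cone}, with an appendix by A.~Mellit, arXiv:1712.07362.

\bibitem{Chen} Z.~Chen, \emph{Full support for the degree-zero Hitchin morphism}, arXiv:2611.32052.

\bibitem{DPSSV} D.-E.~Diaconescu, M.~Porta, F.~Sala, O.~Schiffmann, and E.~Vasserot, \emph{Nilpotent cohomological Hall algebras of surfaces}, arXiv:2502.19445.

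\bibitem{HKOTY99} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, and Y.~Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge Univ. Press, 2010.

\bibitem{Kam10} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. (2) \textbf{171} (2010), 245--294.

\bibitem{KV00} M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000), 565--576.

\bibitem{KS97} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KKR86} S.~V.~Kerov, A.~N.~Kirillov, and N.~Yu.~Reshetikhin, \emph{Combinatorics, the Bethe ansatz and representations of the symmetric group}, Zap. Nauchn. Sem. LOMI \textbf{155} (1986), 50--64.

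\bibitem{KL09} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem{KL11} M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.

\bibitem{KOSTY06} A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi, and Y.~Yamada, \emph{Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection}, Nuclear Phys. B \textbf{740} (2006), 299--327.

\bibitem{KSY07} A.~Kuniba, R.~Sakamoto, and Y.~Yamada, \emph{Tau functions in combinatorial Bethe ansatz}, Nuclear Phys. B \textbf{786} (2007), 207--266.

\bibitem{LV11} A.~D.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011), 803--861.

\bibitem{L91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

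\bibitem{Moz06} S.~Mozgovoy, \emph{Fermionic forms and quiver varieties}, arXiv:math/0610084.

\bibitem{MS} S.~Mozgovoy and O.~Schiffmann, \emph{Counting Higgs bundles}, arXiv:1411.2101.

\bibitem{Pouchin} G.~Pouchin, \emph{Higgs algebra of curves and loop crystals}, preprint, 2010.

\bibitem{SS15} B.~Salisbury and T.~Scrimshaw, \emph{A rigged configuration model for $B(\infty)$}, J. Combin. Theory Ser. A \textbf{133} (2015), 29--57.

\bibitem{SS17} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations for all symmetrizable types}, Electron. J. Combin. \textbf{24} (2017), Paper 1.30.

\bibitem{SS18} B.~Salisbury and T.~Scrimshaw, \emph{Rigged configurations and the $\ast$-involution}, arXiv:1601.06137.

\bibitem{S06} A.~Schilling, \emph{Crystal structure on rigged configurations}, Int. Math. Res. Not. (2006), Art. ID 97376.

\bibitem{TW} P.~Tingley and B.~Webster, \emph{Mirkovi\'c--Vilonen polytopes and Khovanov--Lauda--Rouquier algebras}, Compos. Math. \textbf{152} (2016), 1648--1696.

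\end{thebibliography}
\end{document}
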